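\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\partial}
\newcommand{\tO}{\widetilde O}
\newcommand{\te}{\widetilde\eta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{Asymptotic stability of a receding pair of Hill's vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the axisymmetric Euler equations without swirl, we prove asymptotic stability of two distant, mirror-symmetric Hill's vortices moving apart. The perturbation is confined to a thin shell around each sphere and needs no regularity. Each vortex sheds a tail and converges, at an algebraic rate, to an exact Hill's vortex of slightly smaller radius. This answers a question of Sim, who proved orbital stability. The proof is a Lagrangian bootstrap in a moving frame. It shows that the weak strain of the other vortex strips off the whole shell, and that no irrotational fluid is ever entrained. For smooth data, the vorticity gradient consequently grows exponentially for all time.
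\end{abstract}
\maketitle

\section{Introduction}

We consider axisymmetric flows without swirl of an ideal incompressible fluid in the half-space $\{z>0\}\subset\R^3$. In cylindrical coordinates we write the vorticity as $\omega=5r\xi\,e_\varphi$, where the factor $5$ only fixes the unit of time. Extend $\xi$ by zero to $\R^3$ and put $\bar\xi(r,z)=\xi(r,-z)$. The Euler equations become
\begin{equation}\label{euler}
\rd_t\xi+u\cdot\nabla\xi=0,\qquad u=K[\xi-\bar\xi],
\end{equation}
where
\begin{equation}\label{BS}
K[g]=-r\rd_z\phi\,e_r+(2\phi+r\rd_r\phi)e_z,\qquad \phi=\phi[g]:=5\big(-\rd_r^2-\tfrac3r\rd_r-\rd_z^2\big)^{-1}g .
\end{equation}
Equivalently, $\xi-\bar\xi$ is a solution in $\R^3$ which is odd in $z$. Bounded, compactly supported data generate a unique global solution, transported by a log-Lipschitz velocity \cite{UY,Da}.

Variational methods give \emph{orbital} stability of many travelling vortices. They do not tell whether a perturbed vortex settles down to a travelling wave. For Hill's vortex, the linear analysis of Moffatt--Moore \cite{MM} and the computations of Pozrikidis \cite{Po} indicate two scenarios. A prolate vortex expels its excess vorticity through a tail, while an oblate one swallows irrotational fluid at its rear. Convergence can be expected only if the first scenario persists forever.

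Sim \cite{Si} proved orbital stability of Hill's vortex for \eqref{euler}, that is, of an odd pair of Hill's vortices moving apart. The first open question of that paper \cite[\S1.5.1]{Si} is whether suitable data give solutions which tend to a rescaled Hill's vortex, up to translations. We show that this is the case for the unperturbed pair, and for all small perturbations of its boundary.

\subsection{Hill's vortex and main result}
Let $B_a=\{|x|<a\}$ and $B=B_1$. Hill's vortex \cite{Hi} is the travelling wave $\one_{B_a}(x-\frac23a^2te_z)$ of the whole-space equation, in which $u=K[\xi]$.

\begin{theorem}\label{main}
There are absolute constants $L_0,C$ with the following property. Let $L\ge L_0$, $\delta=L^{-5}$, and let $\xi_0$ be a measurable axisymmetric function with
\begin{equation}\label{data}
\one_{B_{1-\delta}}\le\xi_0(\cdot+Le_z)\le\one_{B_{1+\delta}}.
\end{equation}
Then there are numbers
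\[
a_\infty=1-\frac1{80L^3}+O(L^{-4}),\qquad p_\infty=L+O(L^{-2})
\]
such that, with $c(t)=p_\infty+\frac23a_\infty^2t$, the solution of \eqref{euler} satisfies
\begin{equation}\label{conv}
\big\|\xi(t,\cdot+c(t)e_z)-\one_{B_{a_\infty}}\big\|_{L^1(\{z>-(L+t)/5\})}\le\frac C{(L+t)^2},\qquad t\ge0.
\end{equation}
More precisely, there are $C^1$ functions $a,p$ with $|a(t)-a_\infty|\le C(L+t)^{-3}$ and $|p(t)-c(t)|\le C(L+t)^{-2}$ such that, for $z>-(L+t)/5$,
\begin{equation}\label{shape}
\xi(t,x+p(t)e_z)=
\begin{cases}
1&\text{if }\ |x|<a(t)-C(L+t)^{-4},\\
0&\text{if }\ (|x|-a(t))(|x|+z)>C(L+t)^{-4}.
\end{cases}
\end{equation}
\end{theorem}

The class \eqref{data} contains the exact ball, patches with arbitrarily rough boundary, and $C_c^\infty$ functions. By \eqref{shape}, the vortex is a ball followed by a tail of radius $O(t^{-2})$. To our knowledge, this is the first result in which a travelling vortex of the Euler equations attracts all small perturbations of its boundary.

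\subsection{Comparison with orbital stability}
In our notation, \cite[Theorem 1.1]{Si} gives the following. Let $\xi_0\ge0$ be bounded and compactly supported, and close to $\one_B(\cdot-Le_z)$ in the norm $\|g\|_{L^1}+\|g\|_{L^2}+\|r^2g\|_{L^1}$, with $L$ large. Then $\xi(t)$ stays close to a translate of $\one_B$ in that norm for all $t\ge0$. Our statement differs in three respects, apart from convergence.

\smallskip\noindent\textbf{Convergence ahead of a moving plane.} A mass $\frac\pi{20}L^{-3}+O(L^{-4})$ is left behind, so \eqref{conv} is false in $L^1(\R^3)$.

\smallskip\noindent\textbf{A smaller class of perturbations.} A perturbation deep inside the ball lies on closed streamlines and is not expected to leave. We therefore perturb only in a shell, as in \cite{CJ}. Our shell also shrinks as $L$ grows, and we do not claim that $L^{-5}$ is optimal.

\smallskip\noindent\textbf{The role of the second vortex.} For orbital stability, the interaction is an error term. Here it is the cause of convergence, and the theorem fails for a single vortex, however thin the shell. This is in line with the oblate scenario of \cite{MM,Po}.

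\begin{proposition}\label{free}
Let $\delta>0$ be small, and let $\xi$ solve the whole-space equation with $\xi_0$ the indicator of $\{r^2/(1+\delta)+(1+\delta)^2z^2<1\}$. Then no sequence $\xi(t_j,\cdot+p_je_z)$ converges in $L^1_{loc}$ to $\one_{B_a}$ with $a\ge\frac12$.
\end{proposition}

\subsection{Proof strategy}
We use the Lagrangian bootstrap of Abe--Choi--Jeong--Qin \cite{ACJQ}, which builds on Abe--Jeong--Yao \cite{AJY}. One works in the frame of the vortex and draws behind it a borderline which particles cross only once. The hypotheses concern only the fluid ahead of the borderline, and they are closed by following particles through a few regions. Two further observations of \cite{ACJQ} enter. The vortex pushes the fluid behind it towards the axis, and the interaction across the borderline is integrable in time along each trajectory. To obtain convergence, we let the borderline recede and make the hypotheses shrink in time. This requires three more ingredients.

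\smallskip\noindent\emph{Erosion.} The mirror vortex produces a strain $\sigma\asymp(L+t)^{-4}$ which makes the vortex prolate. The linear response of the boundary to a unit strain is a function $H$. We prove that $H$ is positive near the rear pole at all large times (Lemma \ref{step}), and that all other linear disturbances decay in a weak norm (Lemma \ref{linear}).

\smallskip\noindent\emph{From weak to pointwise control.} To exclude entrainment, every particle of the shell must be located up to an error $o(\sigma)$. An energy bound does not suffice. A displacement of size $e$ in $L^2$ may concentrate in a ring of thickness $e^{2/3}$, and our errors have size $e=\sigma^{5/4}$. We rule out concentration by localizing the energy to a window of width slightly larger than $\sigma$, carried along the sphere (Lemma \ref{morrey}).

\smallskip\noindent\emph{The rear stagnation point.} The linear approximation fails near this point. By then, every particle of the shell is far enough outside the sphere for the hyperbolic flow to send it into the tail.

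\smallskip
We also borrow some classical tools. The lifting to $\R^5$ is from \cite{Ni,AF}, and the Legendre system of \S\ref{sec:lin} goes back to \cite{MM}, where it is solved approximately. Weighted symmetric differences of patches appear in \cite{WP,Wa}, and the symmetrization of the kernel in \cite{De}. Weighted decay and moving localized energies are familiar from solitary waves \cite{PW,MaMe}.

\subsection{An application}
Choi--Jeong \cite{CJ} found smooth solutions near Hill's vortex with $\|\nabla^2\omega(t)\|_{L^\infty}\gtrsim t^{1/2}$. In our setting, the stripping of the shell gives exponential growth of the first derivative.

\begin{corollary}\label{growth}
If $\xi_0$ in Theorem \ref{main} is smooth, then $\|\nabla\omega(t)\|_{L^\infty}\ge e^{2a_\infty t}$ for all $t\ge0$.
\end{corollary}

After odd reflection, these are flows in $\R^3$ with $C_c^\infty$ vorticity.

\subsection{Related works}
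\subsubsection{Hill's vortex} Uniqueness is due to Amick--Fraenkel \cite{AF}. Orbital stability was proved by Choi \cite{Ch}, following Wan \cite{Wa}, and was recently strengthened by Abe--Woo \cite{AW}. Tail formation was proved in \cite{CJ}. None of these works identifies a limit as $t\to\infty$.

\subsubsection{Convergence in ideal fluids} Asymptotic stability by inviscid damping is known, in Gevrey classes, near Couette flow \cite{BM} and near a point vortex \cite{IJ}. Near translating pairs of planar patches there are time-periodic solutions \cite{FHM}, which do not converge.

The closest convergence result is due to del Pino--Juneman--Musso--Wei \cite{dPJMW}. Following the erosion scenario of \cite{CGV}, they construct \emph{colliding} rings whose rescaled cores converge to a Sadovskii dipole. Their proof also uses an outgoing flux at the rear and weighted linear decay. Their datum is a particular patch with $H^4$ boundary, selected by a degree argument. Theorem \ref{main} involves no selection of data and no regularity of the interface.

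\subsection{Open problems}
\begin{enumerate}
\item The tail of a single vortex strains it in the entraining direction. This suggests, but we do not prove, that in the whole space no patch near the ball converges to a Hill's vortex unless it is one.
\item Does Theorem \ref{main} hold for receding vortices of different sizes? Their tails have opposite signs and may meet.
\end{enumerate}

\subsection{Notation}
We write $\rho=|x|$, $y=\rho-1$ and $\mu=z/\rho=\cos\theta$. The derivatives $\rd_\mu,\rd_\theta$ are taken at fixed $\rho$. A function of $(r,z)$ is also regarded as a function of $X=\rho\Omega\in\R^4\times\R$, with $\Omega\in S^4$. For such functions $dX=\pi r^2dx$, and $\phi[g]=\Gamma*g$ with $\Gamma(X)=\frac5{8\pi^2}|X|^{-3}$. The Legendre polynomials are $P_n$. A dot denotes the derivative in the time $s$ of \S\ref{sec:boot}, along trajectories where appropriate. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript is shown.

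\subsection{Organization of the paper}
Section \ref{sec:prelim} contains kernel bounds and the linear theory. We set up the bootstrap in \S\ref{sec:boot}, derive its consequences in \S\ref{sec:cons}, and close it in \S\ref{sec:close}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hill's vortex and the kernel}
The field \eqref{BS} associated with a potential $\phi$ moves particles according to
\begin{equation}\label{polar}
\dot\rho=-\rd_\mu[(1-\mu^2)\phi],\qquad\dot\mu=(1-\mu^2)\rho^{-2}\rd_\rho(\rho^2\phi),\qquad\dot r=-r\rd_z\phi.
\end{equation}
In its own frame, Hill's vortex has the potential
\[
\phi_H=\phi[\one_B]-\tfrac13=\begin{cases}\frac12(1-\rho^2),&\rho\le1,\\ \frac13(\rho^{-3}-1),&\rho\ge1.\end{cases}
\]
Let $d=|(r,z)-(r',z')|$ and $\varpi=rr'$. Then $r^2\phi[g](x)=\int G(x,x')g(x')dx'$, where
\[
G=2\varpi^2\int_0^\pi\Gamma\big(\sqrt{d^2+2\varpi(1-\cos\vartheta)}\big)\sin^2\vartheta\,d\vartheta .
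\]
The square root is comparable to $d+\varpi^{1/2}\vartheta$, so
\begin{equation}\label{kernel}
|\rd_dG|\lesssim\varpi^{1/2}/d,\qquad|\varpi\rd_\varpi G|\lesssim\varpi^{1/2}\log(2+\varpi^{1/2}/d).
\end{equation}
These bounds persist if $\Gamma$ is multiplied by a smooth radial cutoff at any scale. The kernel $\rd_zG$ is antisymmetric, and negative for $z>z'$. This gives the known monotonicity of the impulse for \eqref{euler} with $\xi\ge0$ (see \cite[Lemma 2.1]{Si}):
\begin{equation}\label{impulse}
\frac d{dt}\int r^2\xi\,dx=2\iint\rd_zG(x,x')\xi(x)\bar\xi(x')\,dx\,dx'\le0.
\end{equation}
We also use the inequality of Feng--\v Sver\'ak \cite{FS}, with norms over $\R^3$:
\begin{equation}\label{FS}
\|K[g]\|_{L^\infty}\lesssim\|r^2g\|_{L^1}^{1/4}\|g\|_{L^1}^{1/4}\|g\|_{L^\infty}^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{free}]
Let $I$ and $E$ be the conserved quantities $\int\xi\,dX$ and $\int\xi\phi[\xi]\,dX$, normalized to equal $1$ at $\one_B$. Riesz's rearrangement inequality in $\R^5$ gives $E\le I^{7/5}$ whenever $0\le\xi\le1$. For the spheroid, $I=1+\delta$. Moreover $E/I^{7/5}$ is smooth in $\delta$ near $0$ and maximal at $0$, so $E\ge I^{7/5}-C\delta^2$.

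Suppose that a sequence converges. The spheroid has the volume of $B$, so $a\le1$ and $J:=I-a^5\ge\delta$. The interaction energy between the parts inside and outside $B_a$ tends to zero, whence $E\le a^7+J^{7/5}$. For $a\ge\frac12$ this is at most $(a^5+J)^{7/5}-cJ\le I^{7/5}-c\delta$, with $c>0$ absolute. This is a contradiction.
\end{proof}

\subsection{Decay for the linearized equation}\label{sec:lin}
For $g=g(\mu)$, define
\[
\cS g(\Omega)=\int_{S^4}\Gamma(\Omega-\Omega')g(\Omega')d\Omega',\qquad\cA g=\rd_\mu[(1-\mu^2)(g-\cS g)].
\]
We expand $g=\sum_{n\ge1}g_nP_n'$, where $g_n=\frac{2n+1}{2n(n+1)}\langle g,(1-\mu^2)P_n'\rangle$ and the pairing is in $d\mu$. Since $P_n'$ is a spherical harmonic of degree $n-1$ on $S^4$, we have $\cS P_n'=\frac5{2n+1}P_n'$. Legendre's equation and $(2n+1)P_n=P_{n+1}'-P_{n-1}'$ then give
\begin{equation}\label{jacobi}
(\cA g)_n=b_{n+1}g_{n+1}-b_{n-1}g_{n-1},\qquad b_n=\frac{n-2}2\Big(1-\frac1{(2n+1)^2}\Big).
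\end{equation}
The modes $n=1,2$ are dilation and translation. As $b_2=0$, the modes $n\ge3$ form a closed system. We treat the term $(2n+1)^{-2}$ as a perturbation, using
\begin{equation}\label{k}
k(\nu)=\tfrac14\nu^{5/2}\log\tfrac1\nu,\qquad\int_0^1\nu^jk\,d\nu=\frac1{(2j+7)^2}\quad(j\ge-1),\qquad\int_0^1|k'|\,d\nu=\frac1{5e}.
\end{equation}
Our norm is
\[
\|g\|_*=\int_{-1}^1|g|\frac{1-\mu^2}{(1-\mu)^{3/2}}d\mu\asymp\int_{S^4}\frac{|g|}{|\Omega-e_z|^3}d\Omega .
\]

\begin{lemma}\label{linear}
Let $\|g(s)\|_*$, $\|R(s)\|_*$, $\|S(s)\|_*$ be locally bounded for $s\ge0$. Suppose that $\rd_sg=\cA g+\rd_\mu[(1-\mu^2)R]+S$ holds in each mode $n\ge3$. Then, for $n\ge3$,
\[
|g_n(s)|\lesssim n^2\Big(e^{-s/4}\|g(0)\|_*+\int_0^se^{-(s-s')/4}\big(\|R(s')\|_*+\|S(s')\|_*\big)ds'\Big).
\]
\end{lemma}

\begin{proof}
For $F$ holomorphic in the unit disc, let
\[
\|F\|=\sup|F|/\mathsf w,\qquad\mathsf w(\zeta)=|1-\zeta|^3(1-|\zeta|^2)^{-3}\ge\tfrac18.
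\]
Put $N(\zeta)=|1-\zeta|/(1-|\zeta|)\ge1$. For $0\le\nu\le1$ we have $N(\nu\zeta)\le N(\zeta)$, because $|1-\nu\zeta|\le1-\nu+\nu|1-\zeta|$. Hence
\begin{equation}\label{wmono}
\mathsf w(\nu\zeta)\le(1+|\zeta|)^3\mathsf w(\zeta).
\end{equation}
We work with $F_g(\zeta)=\sum_{n\ge3}b_ng_n\zeta^{n-3}$.

\smallskip\noindent\emph{The data.} We claim that
\begin{equation}\label{transform}
\|F_g\|\lesssim\|g\|_*,\qquad\|F_{\rd_\mu[(1-\mu^2)R]}\|\lesssim\|R\|_*.
\end{equation}
Let $Q=1-2\mu\zeta+\zeta^2=(\zeta-e^{i\theta})(\zeta-e^{-i\theta})$. Both factors have modulus at least $|1-e^{i\theta}|/(2N)$, and one of them has modulus at least $\sin\theta$. Therefore
\[
|Q^{-3/2}|+\big|\rd_\mu[(1-\mu^2)Q^{-3/2}]\big|\lesssim\mathsf w(\zeta)(1-\mu)^{-3/2}.
\]
This proves \eqref{transform} with $F_g$ replaced by
\[
\langle g,(1-\mu^2)Q^{-3/2}\rangle=\sum_{n\ge1}\langle g,(1-\mu^2)P_n'\rangle\zeta^{n-1}.
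\]
To pass to $F_g$, multiply the $n$th term by $\frac{n-2}{2n+1}=\frac12-\frac54\int_0^1\nu^{n-1/2}d\nu$, remove the first two terms, and divide by $\zeta^2$. These operations are bounded, by \eqref{wmono} and the maximum principle in $|\zeta|\le\frac12$.

\smallskip\noindent\emph{The evolution.} By \eqref{jacobi} and \eqref{k}, the function $F=F_g$ satisfies
\[
\rd_sF=\tfrac12\rd_\zeta[(1-\zeta^2)F]+\cP F+F_{\rd_\mu[(1-\mu^2)R]+S},\qquad\cP F(\zeta)=\frac1{2\zeta}\int_0^1k'(\nu)(1-\nu^2\zeta^2)F(\nu\zeta)\,d\nu.
\]
Here $\cP F$ is holomorphic at $0$, since $\int k'=0$. For $\frac12\le|\zeta|<1$, \eqref{k} and \eqref{wmono} give
\[
|\cP F(\zeta)|\le\frac{(1+|\zeta|)^3}{4e}\mathsf w(\zeta)\|F\|\le\frac2e\mathsf w(\zeta)\|F\|.
\]
On $|\zeta|=\frac12$ the middle expression equals $\frac2e|1-\zeta|^3\|F\|$. This bound extends to $|\zeta|\le\frac12$ by the maximum principle for $\cP F/(1-\zeta)^3$. Thus $\|\cP\|\le2/e<3/4$.

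The equation $\rd_sF=\frac12\rd_\zeta[(1-\zeta^2)F]$ has the solution $F(0,\zeta(s))\exp(-\int_0^s\zeta)$, where $\dot\zeta=\frac12(1-\zeta^2)$ starts at the point of evaluation. This flow preserves the disc, and
\[
\frac d{ds}\log\mathsf w(\zeta(s))-\operatorname{Re}\zeta=-\frac32+\frac12\operatorname{Re}\zeta\le-1.
\]
So this evolution has norm at most $e^{-s}$. Duhamel's formula and Gronwall's inequality give decay of $\|F_g\|$ at the rate $\frac14$. Finally, $|b_ng_n|\lesssim n^3\|F_g\|$ by Cauchy's estimate on $|\zeta|=1-1/n$.
\end{proof}

\subsection{Response to a constant strain}
Define a regularized distance to the rear pole by
\[
D=D(s,\mu)=(1+\mu+e^{-2s})^{1/2}.
\]

\begin{lemma}\label{step}
There is a function $H(s,\mu)$, of class $C^1$ in $s\ge0$ and smooth in $\mu$, with $H(0,\cdot)=0$, $H_1=H_2=0$ and
\begin{equation}\label{Heq}
\rd_sH=\cA H+P_2+\tfrac15-3b_3H_3\mu.
\end{equation}
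It satisfies, with absolute constants $c,C>0$,
\begin{equation}\label{Hbd}
cD^{-2}-C\le H\le CD^{-2},\qquad|\rd_\mu H|\le CD^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $P_2+\frac15=\frac15P_3'$ and $3\mu=P_2'$, we have to solve $\dot H_n=(\cA H)_n+\frac15\delta_{n3}$ for $n\ge3$. We represent the $H_n$, up to sign, as moments of a positive density.

Let $\lambda_s=\tanh(s/2)$ and $\mathsf v(\lambda)=\frac12(1-\lambda^2)$. For $0<\lambda<\lambda_s$ put $\varrho=\lambda/\lambda_s$ and
\[
\cJ Z(s,\lambda)=\int_\lambda^{\lambda_s}k(\lambda/\lambda')Z(s,\lambda')\frac{d\lambda'}{\lambda'},\qquad\text{so that}\qquad\rd_\lambda\cJ Z=\frac1\lambda\int_\varrho^1k'(\nu)Z(s,\lambda/\nu)\,d\nu.
\]
We solve
\begin{equation}\label{Z}
\rd_sZ+\mathsf v\,\rd_\lambda Z=\mathsf v\,\rd_\lambda\cJ Z\quad(0<\lambda<\lambda_s),\qquad Z(s,0)=1.
\end{equation}
The domain is foliated by the characteristics $\lambda=\tanh((s-s_0)/2)$, $s_0>0$. Along them, \eqref{Z} reads $dZ/d\lambda=\rd_\lambda\cJ Z$, and
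\[
\frac{d\varrho}{d\lambda}=\frac\varrho\lambda\Big(1-\varrho\frac{1-\lambda_s^2}{1-\lambda^2}\Big)\ge\frac{\varrho(1-\varrho)}\lambda.
\]
The elementary bounds $k(\nu)\le\frac14\nu(1-\nu)$ and $|k'(\nu)|\le\frac12\nu$ therefore give
\[
|\rd_\lambda\cJ1|\le\frac14\frac{d\varrho}{d\lambda},\qquad|\rd_\lambda\cJ\widetilde Z|\le\frac12\frac{d\varrho}{d\lambda}\sup\frac{|\widetilde Z|}\varrho.
\]
Thus integration along characteristics is a contraction of ratio $\frac12$ on continuous functions with the norm $\sup|Z-1|/\varrho$. Its fixed point has norm at most $\frac12$, so $\frac12\le Z\le\frac32$.

Let $m_j=\int_0^{\lambda_s}\lambda^jZ\,d\lambda$. By \eqref{k}, $\int\lambda^j\cJ Z\,d\lambda=(2j+7)^{-2}m_j$ and $\cJ Z(s,0+)=\frac1{25}$. Also $\cJ Z(s,\lambda_s)=0$ and $\dot\lambda_s=\mathsf v(\lambda_s)$. Hence, with $m_{-1}=0$,
\[
\dot m_j=\int_0^{\lambda_s}\rd_\lambda(\lambda^j\mathsf v)(Z-\cJ Z)\,d\lambda+\tfrac{12}{25}\delta_{j0}=b_{j+2}m_{j-1}-b_{j+4}m_{j+1}+\tfrac{12}{25}\delta_{j0}.
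\]
So $H_n=\frac5{12}(-1)^{n+1}m_{n-3}$ solves the system. The series converges geometrically, and its sum is
\[
H(s,\mu)=\frac5{12}\int_0^{\lambda_s}Z(s,\lambda)\,\frac{(1+2\mu\lambda+\lambda^2)^{-3/2}-1+3\mu\lambda}{\lambda^2}\,d\lambda.
\]
The fraction and its $\mu$-derivative are bounded for $\lambda\le\frac12$. For $\lambda\ge\frac12$ we have $1+2\mu\lambda+\lambda^2\asymp(1-\lambda)^2+1+\mu$. Since $1-\lambda_s\asymp e^{-s}$ and $Z\asymp1$, \eqref{Hbd} follows.
\end{proof}

\section{Bootstrap hypotheses}\label{sec:boot}

\subsection{Parameters}
A large absolute constant $M$ is fixed in \S\ref{sec:end}, and then $L\ge L_0(M)$. Until then, ``absolute'' means independent of $M$ once $L\ge L_0(M)$. In terms of a rescaled time $s$, we put
\[
T=L+s,\qquad\eps=T^{-4},\qquad\Lambda=\log(1/\eps),\qquad\kappa=\eps^{1/1200}.
\]
Note that $\delta=\eps(0)^{5/4}$. We write $A\lessapprox A'$, or $A=\tO(A')$, if $|A|\le C_M\Lambda^CA'$ with $C$ absolute.

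\subsection{Moving frame and decomposition}
Given $t(s)$, $a(s)$, $p(s)$, define
\[
f(s,x)=\xi(t,ax+pe_z),\qquad f^{odd}(s,x)=(\xi-\bar\xi)(t,ax+pe_z),\qquad\eta=f-\one_B.
\]
The \emph{borderline} is the plane $z=-T/4$. Fix smooth cutoffs $\chi,\chi_0$ with values in $[0,1]$. We require $\chi=1$ on $(-\infty,-\frac14]$ and $\chi=0$ on $[-\frac18,\infty)$, while $\chi_0=1$ on $[\frac34,\frac32]$ and $\operatorname{supp}\chi_0\subset(\frac12,2)$. Set
\begin{gather*}
\eta^{near}=(1-\chi(z/T))\eta,\qquad\phi^{near}=\phi[\eta^{near}],\qquad\phi^{far}=\phi[\chi(z/T)f^{odd}],\\
V=2\phi^{far}(0),\qquad\sigma=2\rd_z\phi^{far}(0),\qquad h(s,\mu)=\int\chi_0(\rho)\eta\,\rho^2d\rho .
\end{gather*}
Thus $V$ and $\sigma$ are the velocity and strain induced by distant vorticity, and $h$ is the signed thickness of the perturbation. We choose the frame by solving
\begin{equation}\label{mod}
\dot t=\frac1a,\quad\dot a=\alpha a,\quad\dot p=\Big(\frac23+\beta\Big)a,\qquad\alpha:=h_1-\frac\sigma5,\quad\beta:=V+3h_2+3b_3h_3,
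\end{equation}
with $(t,a,p)(0)=(0,1,L)$. The quantities $\alpha,\beta$ are integrals of $\xi(t)$ against smooth kernels. They are therefore locally Lipschitz in $(s,t,a,p)$, and \eqref{mod} has a unique local solution. Both $f$ and $f^{odd}$ are transported by
\[
v=K[f^{odd}]-(\tfrac23+\beta)e_z-\alpha x,\qquad\operatorname{div}v=-3\alpha.
\]

\subsection{Choice of bootstrap hypotheses}
Let $\Sigma_s$ be the image of the shell $\Sigma_0=\{|y|\le\delta\}$ under the flow of $v$. Define
\[
\cQ(s,x)=\begin{cases}-y,&y\le0,\\ \rho y(1+\mu)+\min\{y,1\}e^{-2s},&y\ge0,\end{cases}\qquad\cN_s=\{z>-T/4,\ \cQ\le M\eps\}.
\]
For $0\le y\le1$ we have $yD^2\le\cQ\le2yD^2$. For $y\ge1$ we have $D^2\le\cQ$ and $r^2\le4\cQ$. So $\cN_s$ is contained in the union of
\begin{equation}\label{layer}
\text{the layer }\ \{-M\eps\le y\le\min(1,M\eps D^{-2})\}\quad\text{and the tube }\ \{\rho\ge2,\ -T/4<z<0,\ r^2\le4M\eps\}.
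\end{equation}
Our hypotheses on an interval $[0,s_*]$ are
\begin{align}
&\cQ\le M\eps\quad\text{on }\Sigma_s\cap\{z>-T/4\},\tag{B1}\label{B1}\\
&|\alpha|+|\beta|/T\le M\eps.\tag{B2}\label{B2}
\end{align}
At $s=0$ we have $\cQ\lesssim\delta$ on $\Sigma_0$, $|h|\lesssim\delta$ and $|\sigma|+|V|/T\lesssim\eps$. For large $M$, both hypotheses thus hold for a short time.

\section{Consequences of the bootstrap hypotheses}\label{sec:cons}

From now on \eqref{B1} and \eqref{B2} are assumed on $[0,s_*]$. Integrating \eqref{B2} gives
\begin{equation}\label{ap}
a=1+O_M(L^{-3}),\qquad p/a=(L+\tfrac23s)(1+O_M(L^{-3})).
\end{equation}
In particular, the wall $z=-p/a$ lies below $z=-T/2$. Hence $v+\alpha x$ is the field with potential $\phi_H+\phi^{near}+\phi^{far}-\beta/2$.

\subsection{Smallness of the remainder and the far field}

\begin{lemma}\label{rem}
We have $\eta=0$ on $\{z>-T/4\}\setminus\cN_s$ and $\int(1+r^2)|\eta|\,dx\lesssim_ML^{-3}$. Moreover,
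\begin{equation}\label{flush}
v_z\le-\tfrac12\qquad\text{for }-T/3\le z\le-1.9 .
\end{equation}
\end{lemma}

\begin{proof}
For $y>0$, $\cQ$ increases with $\mu$ and with $\rho$. Thus $\{z>-T/4\}\setminus\cN_s$ has two components, which contain $0$ and $2e_z$ respectively for all $s$. They avoid $\Sigma_s$, and off $\Sigma_s$ the function $f$ is locally constant in $(s,x)$. So $f=1$ on the first and $f=0$ on the second.

It follows that the negative part of $\eta$ is supported in $\{-M\eps\le y\le0\}$. Conservation of mass, \eqref{impulse} and \eqref{ap} give $\int(1+r^2)\eta\le C_ML^{-3}$. These two facts prove the integral bound.

By \eqref{FS}, $\eta$ and its mirror image induce a velocity $O_M(L^{-3/2})$. In the region of \eqref{flush}, the mirror ball, $\beta$ and $\alpha z$ contribute $O_M(T^{-3})$. Finally, $2\phi_H+r\rd_r\phi_H\le\frac23(\rho^{-3}-1)<-0.56$ there.
\end{proof}

\begin{lemma}\label{far}
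We have
\[
\sigma=2(2L+\tfrac43s)^{-4}(1+O_M(L^{-3}))\asymp\eps,\qquad|\dot\sigma|\lesssim\eps^{5/4},\qquad|V|\lesssim T^{-3},
\]
and $\phi^{far}=\frac V2+\frac\sigma2z+O(\eps^{5/4})$ in $C^1(\{\rho\le2\})$.
\end{lemma}

\begin{proof}
The source of $\phi^{far}$ lies in $\rho\ge T/8$ and has bounded mass in $\R^5$. This gives the bound on $V$ and the expansion. Next,
\[
\sigma=\int\mathsf k\,r^2f^{odd}dx,\qquad\mathsf k=\frac{15}{4\pi}\chi(z/T)\frac z{\rho^5},
\]
where $|\mathsf k|+|x\cdot\nabla\mathsf k|\lesssim T^{-4}$ and $|\rd_s\mathsf k|+|\nabla\mathsf k|\lesssim T^{-5}$. The mirror ball contributes exactly $2(2p/a)^{-4}$. By Lemma \ref{rem}, the rest is $O_M(L^{-3}T^{-4})$. Using the antisymmetry of $\rd_zG$, we find
\[
\dot\sigma=\int(\rd_s\mathsf k+v\cdot\nabla\mathsf k-5\alpha\mathsf k)r^2f^{odd}dx-\iint(\mathsf k(x)-\mathsf k(x'))\,\rd_zG\,f^{odd}(x)f^{odd}(x')\,dx\,dx'.
\]
Both terms are $O(T^{-5})$, by \eqref{FS}, \eqref{kernel} and $\int(1+r^2)f\lesssim1$.
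\end{proof}

\subsection{Velocity near the vortex}

\begin{lemma}\label{near}
Let $g$ be axisymmetric, with $|g|\le\one_{\cN_s}$. Then
\[
|\phi[g]|+|\nabla\phi[g]|\lesssim_M\Lambda\eps^{1/3}\quad\text{everywhere},\qquad|\phi[g]|+r|\nabla\phi[g]|\lesssim_M\Lambda\eps/D\quad\text{for }\tfrac12\le\rho\le2.
\]
\end{lemma}

\begin{proof}
Integrating first in $z$, we see that a source bounded by $1$ in a cylinder $\{r\le r_0\}$ has $|\phi|\lesssim r_0^2$ and $|\nabla\phi|\lesssim\min\{r_0,r_0^2/r\}$. This takes care of the tube in \eqref{layer}.

For $\frac12\le\rho'\le2$ we have $|X-X'|\gtrsim|\Omega-\Omega'|+|\rho-\rho'|$. So a source bounded by $1$ in a layer of radial thickness $\mathsf t(\Omega')$ satisfies
\begin{equation}\label{thin}
|\phi|\lesssim\int_{S^4}\frac{\mathsf t(\Omega')}{|\Omega-\Omega'|^3}d\Omega',\qquad|\nabla\phi|\lesssim\int_{S^4}\frac{\min\{\mathsf t(\Omega'),|\Omega-\Omega'|\}}{|\Omega-\Omega'|^4}d\Omega'.
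\end{equation}
In our case $\mathsf t\lesssim_M\eps D'^{-2}$, where $D'=D(s,\Omega')\gtrsim|\Omega'+e_z|$, and $D$ is $1$-Lipschitz on $S^4$. If $|\Omega-\Omega'|\le D/2$, then $D'\asymp D$. Otherwise $|\Omega-\Omega'|\gtrsim D+D'$. The two integrals are therefore $O_M(\eps/D)$ and $O_M(\Lambda\eps/D^2)$. Since $r\lesssim D$ for $\rho\le2$, the second estimate follows.

For the first, note that the part of the layer with $D'\le\eps^{1/3}$ lies in a cylinder of radius $C\eps^{1/3}$. The remaining part has thickness $O_M(\eps^{1/3})$, and \eqref{thin} applies.
\end{proof}

Since $|h|\lesssim_M\eps D^{-2}$, we have $\beta-V=O_M(\eps)$. By \eqref{polar} and Lemmas \ref{far} and \ref{near}, trajectories in $\frac12\le\rho\le2$ satisfy
\begin{equation}\label{traj}
\dot y=2\mu\phi_H+O_M\Big(\frac{\Lambda\eps}D\Big),\qquad\dot\mu=-(1-\mu^2)\gamma,\qquad\gamma=\gamma_H+O_M\Big(\Lambda\min\Big\{\eps^{1/3},\frac\eps{rD}\Big\}\Big).
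\end{equation}
Here $\phi_H=-y+O(y^2)$ and $\gamma_H=-\rho^{-2}\rd_\rho(\rho^2\phi_H)=1+O(y)$.

\subsection{Weak control of the layer}
We compare the perturbation with the linear response $h^*=\sigma H$. Put $g=h-h^*$.

\begin{lemma}\label{weak}
We have $|g_n|\lesssim_Mn^2\eps^{5/4}$ for all $n\ge1$. For every smooth $\Phi$ on $\R^5$,
\begin{equation}\label{weakbd}
\Big|\int\Phi\,\eta^{near}dX-\int_{S^4}\Phi\,h^*d\Omega\Big|\lesssim_M\eps^{5/4}\|\Phi\|_{C^4}.
\end{equation}
\end{lemma}

\begin{proof}
Test the transport equation for $f=\one_B+\eta$ with $\chi_0(\rho)$ times a polynomial in $\mu$, and apply the divergence theorem on $B$. This gives, in the weak sense,
\[
\rd_sh=\rd_\mu\Big[(1-\mu^2)\int\chi_0\eta\gamma\rho^2d\rho\Big]+v_\rho|_{\rho=1}+S,\qquad S=\int\chi_0'v_\rho\eta\rho^2d\rho-3\alpha h.
\]
By \eqref{polar}, we can rewrite this as
\[
\rd_sh=\cA h+\sigma P_2+(V-\beta)\mu-\alpha+\rd_\mu[(1-\mu^2)R]+S,
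\]
where $R=R_1+R_2+R_3$ and
\[
R_1=\int\chi_0\eta(\gamma-1)\rho^2d\rho,\qquad R_2=\cS h-\phi^{near}|_{\rho=1},\qquad R_3=\tfrac V2+\tfrac\sigma2\mu-\phi^{far}|_{\rho=1}.
\]
We estimate these terms using $\|D^{-3}\|_*\lesssim1$. The first term of $S$ is bounded and supported in $\{D^2\le2M\eps\}$, so $\|S\|_*\lesssim_M\eps^2$. In the layer $|y|\le|y|^{1/3}\lesssim_M\eps^{1/3}D^{-2/3}$, so \eqref{traj} gives $|R_1|\lessapprox\eps^{4/3}D^{-8/3}$. Lemma \ref{far} gives $|R_3|\lesssim\eps^{5/4}$. The tube contributes $O_M(\eps^2)$ to $R_2$. In the layer,
\[
\big|\chi_0(\rho')\rho'^2\Gamma(\Omega-\Omega')-\rho'^4\Gamma(\Omega-X')\big|\lesssim|y'|^{1/2}|\Omega-\Omega'|^{-7/2},\qquad\int_{1/2}^2|y|^{1/2}|\eta|\,d\rho\lesssim_M\eps^{3/2}D^{-3}.
\]
Hence $|R_2|\lesssim_M\eps^{3/2}|\Omega+e_z|^{-5/2}$. Altogether $\|R\|_*+\|S-\dot\sigma H\|_*\lesssim_M\eps^{5/4}$.

Now \eqref{Heq} and \eqref{mod} yield
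\[
\rd_sg=\cA g-g_1P_1'-(g_2+b_3g_3)P_2'+\rd_\mu[(1-\mu^2)R]+S-\dot\sigma H,\qquad\|g(0)\|_*\lesssim\delta.
\]
Since $\eps$ varies slowly, Lemma \ref{linear} bounds $g_n$ for $n\ge3$. The other two modes satisfy $\dot g_1=-g_1+O_M(\eps^{5/4})$ and $\dot g_2=-g_2-b_1g_1+O_M(\eps^{5/4})$. This proves the first assertion.

We have $\|P_n'\|_{L^2(S^4)}\lesssim n^{1/2}$. Applying the Laplacian of $S^4$ twice gives $|\int_{S^4}\Phi P_n'|\lesssim n^{-7/2}\|\Phi\|_{C^4}$. Summing over $n$, we get $|\int_{S^4}\Phi g|\lesssim_M\eps^{5/4}\|\Phi\|_{C^4}$. Finally,
\[
\Big|\int\Phi\eta^{near}dX-\int_{S^4}\Phi h\,d\Omega\Big|\lesssim\|\Phi\|_{C^1}\int_{\cN_s}\min\{|y|,1\}\,dX\lesssim_M(\eps^{3/2}+\eps^2T)\|\Phi\|_{C^1}.\qedhere
\]
\end{proof}

\subsection{Pointwise control of the layer}
Let $\cZ_j=\cN_s\cap\{D\ge\Lambda^{-j}\}$ for $j=2,3,4$. On these sets $|y|+|h^*|+|\rd_\mu h^*|\lessapprox\eps$. Define
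\[
\Theta=y-h^*,\qquad\te=f-\one_{\{\Theta<0\}}.
\]
By \eqref{Hbd}, $-C\eps\le h^*\le C\eps D^{-2}$ with $C$ absolute. So, for large $M$, the restriction of $\te$ to $\{\rho\le2,\ D\ge\Lambda^{-j}\}$ vanishes outside $\cZ_j$.

Split $\Gamma=\Gamma^\flat+\Gamma^\sharp$ with a smooth radial cutoff, so that $\Gamma^\flat$ is supported in $|X|\le\kappa^{30}$ and $\Gamma^\sharp$ in $|X|\ge\frac12\kappa^{30}$. Let $G^\flat$ be the corresponding part of $G$, and put
\[
W=-\rd_\mu\big[(1-\mu^2)\,\Gamma^\flat*\te\big].
\]
This is the radial velocity induced by the nearby part of $\te$. The argument for \eqref{thin} gives the crude bound
\begin{equation}\label{crude}
|W|\lessapprox\eps(\kappa^{30}+r)\qquad\text{on }\cZ_3.
\end{equation}

\begin{lemma}\label{local}
On $\cZ_3$ we have $\dot\Theta=-2\mu\Theta+W+\tO(\eps\kappa^{30})$.
\end{lemma}

\begin{proof}
By \eqref{polar}, \eqref{Heq}, \eqref{traj} and Lemma \ref{far}, along trajectories
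\begin{align*}
\dot y&=-2\mu y-\rd_\mu[(1-\mu^2)\phi^{near}]+\sigma P_2+(V-\beta)\mu-\alpha+\tO(\eps^{5/4}),\\
\dot h^*&=-2\mu h^*-\rd_\mu[(1-\mu^2)\cS h^*]+\sigma P_2+\tfrac\sigma5-3b_3h_3^*\mu+\tO(\eps^{5/4}).
\end{align*}
The polynomial terms differ by $g_1+3(g_2+b_3g_3)\mu=O_M(\eps^{5/4})$. It remains to show that $\phi^{near}(X)-\cS h^*(\Omega)-\Gamma^\flat*\te(X)$ and its $\theta$-derivative are $\tO(\eps\kappa^{30})$. This function is the sum of
\[
I^\flat=\int_{S^4}\Big(\int_1^{1+h^*(\Omega')}\Gamma^\flat(X-\rho'\Omega')\rho'^4d\rho'-\Gamma^\flat(\Omega-\Omega')h^*(\Omega')\Big)d\Omega'
\]
and
\[
I^\sharp=\Gamma^\sharp*\eta^{near}(X)-\int_{S^4}\Gamma^\sharp(\Omega-\Omega')h^*(\Omega')\,d\Omega'.
\]
The kernels in $I^\flat$ are $O(|\Omega-\Omega'|^{-3})$ and vanish unless $|\Omega-\Omega'|\lesssim\kappa^{30}$. Thus $|I^\flat|\lessapprox\eps\kappa^{30}$. Rotating $X$ in $\R^5$ amounts to rotating $h^*$. So $\rd_\theta I^\flat$ obeys the same bound, with $|\nabla h^*|$ in place of $|h^*|$.

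In $I^\sharp$ and its derivative, we may replace $\Omega$ by $X$ at a cost $\tO(\eps^2\kappa^{-150})$. We then apply \eqref{weakbd} to $\Gamma^\sharp(X-\cdot)$ and its gradient, whose $C^4$ norms are $O(\kappa^{-240})$. Since $\eps^{5/4}\kappa^{-240}=\eps\kappa^{60}$, the lemma follows.
\end{proof}

The next lemma is the main nonlinear estimate.

\begin{lemma}\label{morrey}
On $\cZ_2$ we have $|W|\lessapprox\eps\kappa$.
\end{lemma}

\begin{proof}
Fix $s_0$ and $x_0\in\cZ_2$ at time $s_0$. By \eqref{crude}, we may assume $\sin\theta_0\ge\kappa$.

\smallskip\noindent\textbf{Step 1: a moving window.} We use the coordinates
\[
\tau=\log\tan(\theta/2),\qquad q=(1-\mu^2)\Theta.
\]
Then $\sin\theta=\operatorname{sech}\tau$, $\rd_\tau=\sin\theta\,\rd_\theta=-(1-\mu^2)\rd_\mu$, $\dot\tau=\gamma$ and $dx=2\pi\rho^2dq\,d\tau$. Let $s_-=\max\{0,s_0-6\log(1/\kappa(s_0))\}$. On $[s_-,s_0]$ the parameters $\eps,\kappa,\Lambda$ are comparable to their values at $s_0$, and we freeze them in all estimates. Put
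\[
\bar\tau(s)=\tau_0+s-s_0,\qquad\varsigma=\tau-\bar\tau(s),\qquad\bar r=\operatorname{sech}\bar\tau.
\]
In the window $\{|\varsigma|\le2,\ \frac12\le\rho\le2\}$ we have $r\asymp\bar r\gtrsim\kappa^7$. Also $D\gtrsim\Lambda^{-2}$ there, since $D$ decreases in $\tau$ and in $s$. So within the window $\te$ is supported in $\cZ_3$. Lemma \ref{local}, \eqref{traj} and \eqref{crude} give, on this support,
\begin{equation}\label{qdot}
\dot q=\int\rd_\tau G^\flat(x,x')\te(x')\,dx'+\tO(\eps\kappa^{30}),\qquad|\dot\varsigma|\lessapprox\eps\kappa^{-7}.
\end{equation}

In the window $d\gtrsim\bar r|\tau-\tau'|$, so $G^\flat$ vanishes unless $|\tau-\tau'|\lesssim\kappa^{23}$. We have $|\rd_\tau d|\lesssim\bar r$ and $|\rd_\tau\log r|\le1$. Since $d$ depends on the angles only through $\theta-\theta'$, we also have $|(\rd_\tau+\rd_{\tau'})d|\lesssim d$. Hence \eqref{kernel} implies
\begin{equation}\label{Gflat}
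|\rd_\tau G^\flat|\lesssim\frac{\bar r^2}d\lesssim\frac{\bar r}{|\tau-\tau'|},\qquad|(\rd_\tau+\rd_{\tau'})G^\flat|\lesssim\log\frac1{|\tau-\tau'|}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the localized energy.} Let $\ell=\eps\kappa^{-8}$, $\iota=1-\frac1{1200}$ and
\[
w_0(\varsigma)=(\ell+|\varsigma|)^{-\iota},\qquad w=(w_0-1)_+,\qquad Y(s)=\int_{\{\rho<2\}}w(\varsigma)\,q\,\te\,dx.
\]
Then $\int w\,d\varsigma\lesssim1$ and $|\rd_\varsigma w|\lesssim w/\ell+1$, and $w_0\lesssim w$ for $|\varsigma|\le\frac12$. Because $0\le f\le1$,
\[
q\te=fq_++(1-f)q_-=|q||\te|.
\]
Since $f$ is transported, $\frac d{ds}(q\te)=\te\dot q$ for almost every time along each trajectory. Let $m(\varsigma)=2\pi\int_{\{\rho<2\}}|\te|\rho^2dq$. From $|\te|\le1$ we get $m^2\lesssim\int_{\{\rho<2\}} q\te\,dq$. Hence, in the window,
\begin{equation}\label{m}
\int wm^2d\varsigma\lesssim Y,\qquad m\lessapprox\eps\bar r^2,\qquad|q|\lessapprox\eps\bar r^2\ \text{ where }\te\ne0.
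\end{equation}

We differentiate $Y$ using \eqref{qdot}. The motion of the weight and the term $\operatorname{div}v=-3\alpha$ contribute $\tO(\kappa Y+\eps^3\kappa^{-7})$. The error in $\dot q$ contributes $\tO(\eps^2\kappa^{30})$. By the symmetry of $G^\flat$, the remaining term equals
\[
\frac12\iint\Big[\big(w(\varsigma)-w(\varsigma')\big)\rd_\tau G^\flat+w(\varsigma')(\rd_\tau+\rd_{\tau'})G^\flat\Big]\te(x)\te(x')\,dx\,dx'.
\]
By \eqref{Gflat} and \eqref{m}, the second summand gives $\tO(\eps^2\kappa^{23})$. So does the first one where $\max\{|\varsigma|,|\varsigma'|\}\ge\frac12$, since $w$ is uniformly Lipschitz on $|\varsigma|\ge\frac14$. With $N=\ell+|\varsigma|$ and $N'=\ell+|\varsigma'|$, the rest is at most
\[
C\bar r\iint_{|\varsigma|,|\varsigma'|\le1/2}\frac{|(N/N')^{\iota/2}-(N'/N)^{\iota/2}|}{|N-N'|}\,(w_0^{1/2}m)(\varsigma)\,(w_0^{1/2}m)(\varsigma')\,d\varsigma\,d\varsigma'.
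\]
A nonnegative kernel $\mathcal K$, homogeneous of degree $-1$, is bounded on $L^2(0,\infty)$ provided that $\int_0^\infty\mathcal K(1,N)N^{-1/2}dN<\infty$ \cite[Theorem 319]{HLP}. This holds here because $\iota<1$. We apply it for each choice of the signs of $\varsigma,\varsigma'$, and obtain the bound $C\bar rY$. Thus
\[
\dot Y\le(C\bar r+\kappa^{1/2})Y+\tO(\eps^2\kappa^{23}),\qquad\int\bar r\,ds\le\pi.
\]
If $s_-=0$, then $Y(s_-)\lesssim\delta^2\lesssim\eps^{5/2}$. Otherwise $\bar r(s_-)\lesssim\kappa^5$, since $e^{\tau_0}\le2/\kappa$, and \eqref{m} gives $Y(s_-)\lessapprox\eps^2\kappa^{20}$. In both cases Gronwall's inequality yields
\[
Y(s_0)\lessapprox\eps^2\kappa^{20}.
\]

\smallskip\noindent\textbf{Step 3: the velocity at $x_0$.} We have $r^2W=\int\rd_\tau G^\flat\,\te\,dx'$. Let $d_0=\eps\kappa^3\le\ell$. By \eqref{Gflat}, the region $d\le d_0$ contributes $O(d_0)$. For $d\ge d_0$ we have $|\rd_\tau G^\flat|\lesssim(d_0+|\varsigma'|)^{-1}$. By the Cauchy--Schwarz inequality and \eqref{m},
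\[
r^2|W(x_0)|\lesssim d_0+\int_{|\varsigma|\le1/2}\frac{m\,d\varsigma}{d_0+|\varsigma|}\lesssim d_0+\Big(\frac{\ell^\iota\,Y(s_0)}{d_0}\Big)^{1/2}.
\]
Since $\ell^\iota\le\eps\kappa^{-9}$, the right-hand side is $\tO(\eps\kappa^3)$. As $r\gtrsim\kappa$ at $x_0$, the proof is complete.
\end{proof}

\section{Closing bootstrap hypotheses}\label{sec:close}

\subsection{Closing (B2): the frame}
By \eqref{mod}, Lemmas \ref{far} and \ref{weak}, and $h_1=g_1$,
\begin{equation}\label{closeB2}
\alpha=-\sigma/5+O_M(\eps^{5/4})<0,\qquad|\alpha|+|\beta|/T\lesssim\eps.
\end{equation}

\subsection{Closing (B1): trajectories of the shell}

\begin{lemma}\label{closeB1}
We have $\cQ\lesssim\eps$ on $\Sigma_s\cap\{z\ge-T/4\}$, with an absolute constant.
\end{lemma}

\begin{proof}
We follow a particle from $\Sigma_0$ through three stages. If $s_*$ is reached during one of them, the argument stops there.

\smallskip\noindent\textbf{Stage 1: along the sphere.} Let $s_1$ be the first time at which $D=\Lambda^{-2}$. By \eqref{B1} and continuity, the particle stays in $\cZ_2$ on $[0,s_1]$. Lemmas \ref{local} and \ref{morrey} give
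\[
\dot\Theta=-2\mu\Theta+\tO(\eps\kappa),\qquad|\Theta(0)|\le\delta.
\]
By \eqref{traj}, $\mu$ is nonincreasing, and $\frac d{ds}D^2\le-\frac14D^2$ when $\mu\le\frac12$. So up to any time $s\le s_1$, the particle has spent at most a time $C\log\Lambda(s)$ in $\{\mu\le\frac12\}$. Consequently $\exp(-2\int_{s'}^s\mu)\lessapprox e^{-(s-s')}$, and
\[
|y-\sigma H|\lessapprox\eps\kappa\qquad\text{on }[0,s_1].
\]
By \eqref{Hbd} and $\sigma\asymp\eps$, we get $\cQ\lesssim\eps$ on this interval. The lower bound in \eqref{Hbd} gives in addition
\begin{equation}\label{exit}
y>0\quad\text{and}\quad yD^2\asymp\eps\qquad\text{at }s=s_1.
\end{equation}

\smallskip\noindent\textbf{Stage 2: past the stagnation point.} Freeze $\eps$ and $\Lambda$ at $s_1$. The error bounds in \eqref{traj} remain valid afterwards, since $\Lambda\eps$ and $\Lambda\eps^{1/3}$ decrease. Let $[s_1,s_2]$ be the maximal interval on which $y\le1$ and $yD^2\ge\eps\Lambda^{-1/2}$. For $0<y\le1$, the explicit formulas give $-2\phi_H\ge\frac7{12}y$ and $\gamma_H>\frac13$. So $D$ decreases, $D\le\Lambda^{-2}$, and \eqref{traj} implies
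\begin{align*}
\tfrac12\le\tfrac d{ds}\log y&=2+O(y+D^2)+O_M(\Lambda^{3/2}D),\\
-\tfrac12\ge\tfrac d{ds}\log D^2&=-2+O(y+D^2)+O_M(\Lambda\eps^{1/3}).
\end{align*}
The two inequalities show that $s_2-s_1\lesssim\Lambda$, $\int y\,ds\le2$ and $\int D\,ds\le4\Lambda^{-2}$. Adding the two identities, we see that $\log(yD^2)$ changes by at most an absolute constant. By \eqref{exit}, $\cQ\asymp yD^2\asymp\eps$ throughout, and the frozen $\eps$ is comparable to the true one. The stage therefore ends with $y=1$. At that time
\[
z\le-1.9,\qquad r^2+e^{-2s_2}\lesssim\eps.
\]

\smallskip\noindent\textbf{Stage 3: to the borderline.} By \eqref{flush}, $z$ now decreases with speed at least $\frac12$. The distance $z+T/4$ to the borderline decreases with speed at least $\frac14$. Once it has vanished, it stays negative. Until then $s-s_2\le T(s)/2$, so $T(s)\le2T(s_2)$.

We use $\dot r=-r(\rd_z\phi[f^{odd}]+\alpha)$ and split $f^{odd}$ into three parts. The ball contributes $z\rho^{-5}<0$ to $\dot r/r$. The part of $\eta$ ahead of the borderline contributes $O_M(\Lambda\eps^{1/3})$, by Lemma \ref{near}. Together with $\alpha$, this has time integral $O_M(\Lambda T^{-1/3})$. The vorticity behind the borderline is bounded by $1$ and has bounded mass in $\R^5$. It contributes at most $C(1+z+T/4)^{-4}$, whose integral along the trajectory is bounded by an absolute constant. Hence $r^2\lesssim\eps$ up to the borderline. Since $\mu<0$, we conclude that $\cQ\le r^2+e^{-2s}\lesssim\eps$.
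\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $M$ as large as required above, and larger than twice the absolute constants in \eqref{closeB2} and Lemma \ref{closeB1}. Then fix $L_0$. By \eqref{ap}, the solution of \eqref{mod} continues as long as the hypotheses hold, and the hypotheses pass to the right endpoint of a time interval. They also extend beyond that endpoint. Indeed, both have been improved by a factor $2$, the function $\cQ$ is continuous, and Lemma \ref{closeB1} holds on the compact set $\Sigma_s\cap\{z\ge-T/4\}$. So \eqref{B1} and \eqref{B2} hold for all $s\ge0$.

By \eqref{ap}, $T=(L+t)(1+O(L^{-3}))$. By \eqref{closeB2} and Lemma \ref{far}, $a$ decreases to a limit $a_\infty$, with $a-a_\infty\lesssim T^{-3}$ and
\[
\log a_\infty=-\frac25\int_0^\infty(2L+\tfrac43s)^{-4}ds+O(L^{-4})=-\frac1{80L^3}+O(L^{-4}).
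\]
Next, $dp/dt=(\frac23+\beta)a^2=\frac23a_\infty^2+O(T^{-3})$. This gives $p_\infty$ and $|p-c|\lesssim T^{-2}$.

We have $aT/4\ge(L+t)/5+1$, and $\cQ\ge(\rho-1)(\rho+z)$ for $\rho\ge1$. So Lemma \ref{rem} gives \eqref{shape}. By \eqref{layer}, the set $\cN_s$ has volume $O(\eps\Lambda+\eps T)=O(T^{-3})$ in $\R^3$. Replacing $(a,p)$ by $(a_\infty,c)$ costs $O(T^{-2})$ in $L^1$, and \eqref{conv} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Let $U=\{|\mu|\le\frac12,\ \frac12\le\rho\le2\}$. On each ray in $U$, the function $f$ passes from $1$ to $0$. Also $\nabla f=0$ off $\Sigma_s$. Hence $\int_{\Sigma_s\cap U}|\nabla f|\,dx\gtrsim1$.

A particle of $\Sigma_s\cap U$ is still in Stage 1. There $\dot\tau=1+\tO(T^{-4/3})$, so it started at an angle $\theta\lesssim e^{-s}$. The flow of $v$ has Jacobian $a^{-3}$, and thus $|\Sigma_s\cap U|\lesssim\delta e^{-2s}$. Therefore $\sup_U|\nabla f|\gtrsim\delta^{-1}e^{2s}$. Since $r\asymp1$ on $U$, $s\ge a_\infty t$ and $\delta$ is small, the claim follows.
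\end{proof}

\begin{thebibliography}{99}
\bibitem{ACJQ} K. Abe, K. Choi, I.-J. Jeong, G. Qin, \emph{Lamb dipole stability without sign condition}, arXiv:2609.33578.
\bibitem{AJY} K. Abe, I.-J. Jeong, Y. Yao, \emph{Stability for multiple Lamb dipoles}, preprint, 2025.
\bibitem{AW} K. Abe, K. Woo, \emph{The Kelvin--Hicks formula from the energy--Casimir principle}, arXiv:2611.32919.
\bibitem{AF} C. J. Amick, L. E. Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Ration. Mech. Anal. 92 (1986).
\bibitem{BM} J. Bedrossian, N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. IH\'ES 122 (2015).
\bibitem{CGV} S. Childress, A. D. Gilbert, P. Valiant, \emph{Eroding dipoles and vorticity growth for Euler flows in $\R^3$: axisymmetric flow without swirl}, J. Fluid Mech. 805 (2016).
\bibitem{Ch} K. Choi, \emph{Stability of Hill's spherical vortex}, Comm. Pure Appl. Math. 77 (2024).
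\bibitem{CJ} K. Choi, I.-J. Jeong, \emph{Filamentation near Hill's vortex}, Comm. Partial Differential Equations 48 (2023).
\bibitem{Da} R. Danchin, \emph{Axisymmetric incompressible flows with bounded vorticity}, Russian Math. Surveys 62 (2007).
\bibitem{De} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991).
\bibitem{dPJMW} M. del Pino, R. Juneman, M. Musso, J. Wei, \emph{Colliding Euler vortex rings and optimal vorticity growth}, arXiv:2612.10609.
\bibitem{FS} H. Feng, V. \v Sver\'ak, \emph{On the Cauchy problem for axi-symmetric vortex rings}, Arch. Ration. Mech. Anal. 215 (2015).
\bibitem{FHM} L. Franzoi, T. Hmidi, R. Montalto, \emph{Time-periodic vortices near translating symmetric dipole patches}, arXiv:2607.07613.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
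\bibitem{Hi} M. J. M. Hill, \emph{On a spherical vortex}, Philos. Trans. Roy. Soc. London A 185 (1894).
\bibitem{IJ} A. D. Ionescu, H. Jia, \emph{Axi-symmetrization near point vortex solutions for the 2D Euler equation}, Comm. Pure Appl. Math. 75 (2022).
\bibitem{MaMe} Y. Martel, F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001).
\bibitem{MM} H. K. Moffatt, D. W. Moore, \emph{The response of Hill's spherical vortex to a small axisymmetric disturbance}, J. Fluid Mech. 87 (1978).
\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980).
\bibitem{PW} R. L. Pego, M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. 164 (1994).
\bibitem{Po} C. Pozrikidis, \emph{The nonlinear instability of Hill's vortex}, J. Fluid Mech. 168 (1986).
\bibitem{Si} Y.-J. Sim, \emph{Stability of oppositely-propagating pair of Hill's spherical vortices}, arXiv:2507.19935.
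\bibitem{UY} M. R. Ukhovskii, V. I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968).
\bibitem{Wa} Y. H. Wan, \emph{Variational principles for Hill's spherical vortex and nearly spherical vortices}, Trans. Amer. Math. Soc. 308 (1988).
\bibitem{WP} Y. H. Wan, M. Pulvirenti, \emph{Nonlinear stability of circular vortex patches}, Comm. Math. Phys. 99 (1985).
\end{thebibliography}
\end{document}
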